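\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Law}{\mathcal L}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\rm TV}}

\title{Exact rates of convergence for drift estimators of\\ fractional Ornstein--Uhlenbeck processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Nualart and Zhou found the limit laws of the least squares and ergodic-type estimators of the drift of a fractional Ornstein--Uhlenbeck process. For every Hurst parameter $H\in(0,1)$ we obtain the exact rate and constant in these theorems, in the total variation and Kolmogorov distances. The rate changes at $H=5/8$, $3/4$ and $5/6$. In the Rosenblatt range $H>3/4$ it is $\max(T^{3-4H},T^{2H-2})$, and no other centering or scaling improves its order. For discrete observations we give a necessary and sufficient condition on the mesh for the limit theorem to hold, together with the exact contribution of the mesh to the error.
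\end{abstract}

\section{Introduction}

Let $B^H$ be a fractional Brownian motion (fBm) with Hurst parameter $H\in(0,1)$, and let $X$ solve
\begin{equation}\label{sde}
dX_t=-\theta X_t\,dt+\sigma\,dB^H_t,\qquad X_0=x_0\in\R,
\end{equation}
where $\theta,\sigma>0$. We regard $H$ and $\sigma$ as known and put $\mu=H\Gamma(2H)$. The least squares estimator (LSE) of $\theta$, introduced in \cite{hn}, is
\begin{equation}\label{lse}
\hat\theta_T=\theta-\sigma\frac{\int_0^TX_t\,dB^H_t}{\int_0^TX_t^2dt}
=\theta-\frac{M_T-\E M_T}{\int_0^TX_t^2dt},\qquad M_T=\frac{X_T^2}2+\theta\int_0^TX_t^2dt .
\end{equation}
The stochastic integral is a divergence integral. The second expression comes from \cite[Section 5]{hnz}, where $x_0=0$, and we take it as the definition for all $x_0$. The ergodic-type estimator (ETE), for a continuous record or for $n$ observations with mesh $h$ and horizon $T=nh$, is
\[
\tilde\theta_{T,0}=\Big(\frac1{\sigma^2\mu T}\int_0^TX_t^2dt\Big)^{-\frac1{2H}},\qquad
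\tilde\theta_{T,h}=\Big(\frac1{\sigma^2\mu n}\sum_{k=1}^nX_{kh}^2\Big)^{-\frac1{2H}}.
\]
Hu, Nualart and Zhou \cite{hnz} showed that these estimators are asymptotically normal for $H\le\frac34$ and have a Rosenblatt limit for $H>\frac34$. For discrete data they assume conditions of the type $nh^p\to0$. The quality of these approximations has been studied since then, and the results closest to ours are as follows.

\begin{description}
\item[(i)] For the LSE, upper bounds in the Kolmogorov distance were proved by Chen, Kuang and Li \cite{ckl} when $H\in[\frac12,\frac34]$. Chen and Gu \cite{cg} obtained the bound $T^{-1/2}$ for both estimators when $H<\frac12$. For $H=\frac12$ the optimal order is due to Kim and Park \cite{kp}. Two-sided bounds for elements of a fixed Wiener chaos follow from \cite{np15}; see \cite{ccl} for the numerator of the LSE in a complex-valued model.

\item[(ii)] Tudor and Yoshida \cite{ty} established an Edgeworth expansion for the continuous-time ETE when $H\in(\frac12,\frac34)$, with a change of order at $H=\frac58$.

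\item[(iii)] For high-frequency data and $H<\frac34$, upper bounds appear in \cite{dekn,ec}. In the bounds of Es-Sebaiy and Chen \cite{ec} the mesh contributes a term of order $h$. A fixed mesh is treated in \cite{tang}.

\item[(iv)] For $H>\frac34$ we know of no sharp rate. For the related problem of the quadratic variation of fBm, Breton and Nourdin \cite{bn} proved the total variation bound $n^{3/4-H}$. An inequality of Zintout \cite{zi} bounds that distance by the $L^2$ distance, which has order $n^{3/2-2H}$.
\end{description}

Our first objective is to find the exact error for both estimators and all $H$. Theorem \ref{t.cont} shows that the total variation distance to the limit law is equivalent to an explicit positive constant times
\begin{equation}\label{rate}
\eps_T=\begin{cases}
T^{-1/2},&0<H\le5/8,\\
T^{4H-3},&5/8<H<3/4,\\
1/\log T,&H=3/4,\\
T^{3-4H},&3/4<H\le5/6,\\
T^{2H-2},&5/6<H<1.
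\end{cases}
\end{equation}
For the ETE with $H\in(\frac12,\frac34)$ the underlying expansion is that of \cite{ty}. The rate $T^{3-4H}$ is the square of the $L^2$ rate in (iv), and the transition at $\frac56$ comes from the nonlinearity of the estimators.

The second objective is to find the weakest condition on the mesh. By Theorem \ref{t.disc}, the discrete estimator has the same limit law as the continuous one if and only if $h\to0$, $h=o(\log T)$ or $h=o(T^{4H-3})$, according as $H<\frac34$, $H=\frac34$ or $H>\frac34$. In the first case the mesh contributes an error of order $h^{1+2H}$. Finally, Theorem \ref{t.best} determines how much can be gained from another normalization.

The proofs do not couple the estimator with its limit. They compare the eigenvalues of two quadratic forms. For $H>\frac34$ the two operators are much closer in operator norm than in Hilbert--Schmidt norm, so only their variances differ at first order. Section \ref{s.pre} fixes the notation, Section \ref{s.quad} contains a general expansion, and Section \ref{s.drift} applies it to the estimators. The computations are collected in the Appendix.

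\section{Preliminaries}\label{s.pre}

The process $\theta^H\sigma^{-1}X_{t/\theta}$ solves \eqref{sde} with unit parameters. We therefore \emph{assume $\theta=\sigma=1$}. For general parameters, divide the estimators by $\theta$ and replace $(T,h,x_0)$ by $(\theta T,\theta h,\theta^Hx_0/\sigma)$.

A \emph{scheme} is a pair $(T,h)$ with $T\ge e$ and either $h=0$ (continuous observation) or $T/h=n\in\mathbb N$. Limits are taken along arbitrary sequences of schemes with $T\to\infty$, while $H$ and $x_0$ stay fixed. Constants $C$ do not depend on the scheme, and $a\asymp b$ means $C^{-1}b\le a\le Cb$ for large $T$. We identify densities with measures. In expansions of a law $\Law(Z)$, the remainder is measured in the total mass norm $\|\cdot\|_1$, and $\dtv=\frac12\|\cdot\|_1$.

We have $X_t=Y_t+e^{-t}(x_0-Y_0)$, where $Y_t=\int_0^\infty e^{-u}(B^H_t-B^H_{t-u})du$ is stationary with variance $\mu$. Its correlation function is (see \cite{ckm,gs})
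\begin{equation}\label{rho}
\rho(t)=\frac1{2\pi}\int_\R e^{it\xi}f(\xi)d\xi
=\frac{\frac12\int_\R e^{-|u|}|t+u|^{2H}du-|t|^{2H}}{\Gamma(2H+1)},\qquad
f(\xi)=\frac{2\sin(\pi H)|\xi|^{1-2H}}{1+\xi^2}.
\end{equation}
Put $c_H=(2H-1)/\Gamma(2H)$. Taylor's formula on $\{|u|\le t/2\}$ gives, locally uniformly in $H$,
\begin{equation}\label{tail}
\rho(t)=c_Ht^{2H-2}+O(t^{2H-4}),\qquad \rho'(t)=O(t^{2H-3})\qquad(t\ge1).
\end{equation}
Also $|\rho'(t)|\le C(1+t^{2H-1})$ on $(0,1]$. If $H>\frac12$, Jensen's inequality shows that $\rho>0$, so that $\rho(t)\asymp(1+|t|)^{2H-2}$ on $\R$.

Next we recall some facts on Gaussian quadratic forms (see \cite{np}). Let $F=\sum_j\lambda_j(N_j^2-1)$, with independent standard normal $N_j$. Then $\Var F=2\sum\lambda_j^2$, $\E F^3=8\sum\lambda_j^3$, and $\|F\|_{L^r}\le C_r\|F\|_{L^2}$ for all $r$. Moreover,
\begin{equation}\label{logchar}
\log\E e^{iuF}=-\frac{u^2}2\Var F+\sum_jg(2u\lambda_j),\qquad g(x)=\frac i2\int_0^x\frac{(iy)^2}{1-iy}\,dy,
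\end{equation}
and $|g'(x)|\le x^2/2$, $|g(x)-(ix)^3/6|\le x^4/8$ on $\R$. If $\Xi$ is a Gaussian element of a Hilbert space whose covariance has eigenvalues $\ell_j$, then, whatever its mean,
\begin{equation}\label{decay}
\big|\E e^{iu\|\Xi\|^2}\big|\le\prod_j(1+4u^2\ell_j^2)^{-1/4}.
\end{equation}
Eigenvalues are listed in decreasing order. We use Weyl's inequalities for nonnegative compact operators: $|\ell_j(K)-\ell_j(K')|\le\|K-K'\|_{\rm op}$, and $\ell_j(K')\ge\ell_{j+2}(K)$ if $K-K'$ has rank at most two.

The following constants will appear, with removable singularities filled in by continuity:
\begin{gather*}
v=(4H-1)\Big(1-\frac1{\cos2\pi H}\Big),\qquad w=\frac{2(2H-1)}{(4H-3)\Gamma(2H)^2}\qquad(H\ne\tfrac34),\\
\kappa=\frac{48H(1-3H)\sin^3\pi H}{\sin3\pi H}\quad(H<\tfrac23),\qquad k_0=\gamma+\log4+\frac{\pi-3}2>0 ,
\end{gather*}
where $\gamma$ is Euler's constant. For $H<\frac34$, $v>0$ is the variance $\sigma_H^2$ of \cite{hnz}. For $H>\frac34$ we have $v<0<w$, and for $\frac12<H<\frac34$ we have $w<0$.

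For $H>\frac34$, let $R$ be the operator on $L^2[0,1]$ with kernel $c_H|x-y|^{2H-2}$. It is Hilbert--Schmidt and positive definite, so its eigenvalues $r_j$ are all positive. The variable $\sum r_j(N_j^2-1)$ has the Rosenblatt law with variance $w$ (see \cite{vt}); this is the law of $R_1/\mu$ in the notation of \cite{hnz}. We define the scale $s_T$, the limit density $p$ and its variance $V$ by
\[
\begin{array}{c|ccc}
&H<3/4&H=3/4&H>3/4\\\hline
s_T&T^{-1/2}&(T^{-1}\log T)^{1/2}&T^{2H-2}\\
p&N(0,v)&N(0,4/\pi)&\text{Rosenblatt}\\
V&v&4/\pi&w
\end{array}
\]
Note that $Ts_T^2\ge1$. In every case $p$ is a Schwartz function. Indeed, its characteristic function $\hat p$ decays faster than any power, and the derivatives of $\log\hat p$ grow at most linearly.

\begin{lemma}\label{l.indep}
If $H>\frac34$, the functions $p'$, $(xp)'$, $(x^2p)'$, $p''$ are linearly independent.
\end{lemma}

\begin{proof}
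Integrating a linear relation gives $cp'=Pp$, where $P$ is a polynomial of degree at most two. If $c=0$, then $P=0$. If $c\neq0$, then $p$ is the exponential of a polynomial of degree at most three. Being integrable, it is Gaussian. This is impossible, since its third cumulant is $8\sum r_j^3>0$.
\end{proof}

The effect of sampling is described by
\begin{equation}\label{eta}
d(h)=\frac2\pi\sum_{l\ge1}(f*f)\Big(\frac{2\pi l}h\Big),\qquad d(0)=0,\qquad \eta=\frac{d(h)}{Ts_T^2}.
\end{equation}
By Lemma \ref{l.mesh}, $d$ is continuous and positive on $(0,\infty)$, and
\begin{equation}\label{dasym}
d(h)\sim16\sin(\pi H)\,\zeta(1+2H)\Big(\frac h{2\pi}\Big)^{1+2H}\quad(h\to0),\qquad d(h)\sim2h\quad(h\to\infty).
\end{equation}
In particular, $d(h)\le Ch$ and $h\le C(1+d(h))$.

\section{Asymptotic behavior of quadratic functionals}\label{s.quad}

For $x\in[0,1]$ put $t(x)=Tx$ if $h=0$, and $t(x)=h\lceil nx\rceil$ if $h>0$. Let $K$ be the operator on $L^2[0,1]$ with kernel $\rho(t(x)-t(y))$, and set
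\[
S=\frac1\mu\int_0^1X_{t(x)}^2dx,\qquad A_0=\frac1\mu\int_0^1Y_{t(x)}^2dx-1=\sum_j\ell_j(K)(N_j^2-1).
\]
Then $S=1+A_0+G_0/T$, where
\[
G_0=(x_0-Y_0)\cdot\frac T\mu\int_0^1\big(2e^{-t(x)}Y_{t(x)}+e^{-2t(x)}(x_0-Y_0)\big)dx .
\]
For every scheme, $T\int_0^1e^{-t(x)}dx\le1$. Hence $G_0$ is a product of two Gaussian variables that are bounded in $L^2$.

Let $\theta^*$ denote either the LSE (always with $h=0$) or the ETE. We write both in one form. For the ETE put
\[
\alpha=\frac1{2H},\qquad U=0,\qquad G=G_0,
\]
and for the LSE put
\[
\alpha=1,\qquad U=\frac1T\Big(\frac{X_T^2-\E X_T^2}{2\mu}-\E G_0\Big),\qquad G=G_0+TU .
\]
By \eqref{lse}, $\hat\theta_T=(1-U)/S$. Define $U^*=U\mathbf 1_{\{|U|\le1/2\}}$ and $A=S/(1-U^*)-1$. In both cases $\|U\|_{L^r}\le C_r/T$ for all $r$, and so
\begin{equation}\label{repr}
\theta^*=(1+A)^{-\alpha}\quad\text{outside an event of probability }O(T^{-2}).
\end{equation}
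Furthermore, for all $r$,
\begin{equation}\label{stoch}
A=A_0+G/T+O_{L^r}(s_T/T).
\end{equation}
For the ETE there is no exceptional event and no remainder. For the LSE, \eqref{stoch} follows from $(1-U^*)^{-1}=1+U+O(U^2)$ and the bound $\|A_0\|_{L^r}\le C_rs_T$ given by Lemma \ref{l.var}.

We put $\beta=(1+\alpha)/2$. Since $\int_0^\infty e^{-t}\rho(t)dt=H$ by \eqref{beta} below, we have, when $h\to0$,
\begin{equation}\label{m}
\E G\to m,\qquad m=0\ \text{ for the LSE},\qquad m=\frac12-2H+\frac{x_0^2}{2\mu}\ \text{ for the ETE}.
\end{equation}

\begin{proposition}\label{p.main}
Let $s\asymp s_T$, with $s=s_T$ if $H>\frac34$. Put
\[
Z=\frac{1-\theta^*}{\alpha s},\quad F=\frac{A_0}s,\quad\Delta=\Var F-V,\quad\kappa_3=\E F^3,\quad\omega=(1+h)T^{1-2H}.
\]
Let $\delta=s+|\Delta|+\kappa_3$ if $H\le\frac34$, and $\delta=s+|\Delta|+\omega^{1/2}$ if $H>\frac34$. If $\delta\to0$, then
\begin{equation}\label{master}
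\Law(Z)=p+\frac\Delta2p''+\beta s(x^2p)'-\mathbf 1_{\{H\le3/4\}}\Big(\frac{\E G}{Ts}\,p'+\frac{\kappa_3}6p'''\Big)+O(\delta^{5/4}).
\end{equation}
\end{proposition}

\begin{proof}
Write $\lambda_j=\ell_j(K)/s$, $W=A/s$ and $b=1/(Ts)$. Then $b\le C\delta$ and $1/T\le C\delta^2$. By \eqref{stoch}, $W=F+bG+O_{L^r}(\delta^2)$, so all moments of $W$ are bounded. Let $p_*$ be the right-hand side of \eqref{master} without the remainder and without the term $\beta s(x^2p)'$. The functions $p_*$ form a bounded subset of the Schwartz space.

\medskip\noindent\textbf{Step 1:} We expand $\phi(u)=\E e^{iuF}$. If $H\le\frac34$, then $\lambda_1\le\delta^{1/3}$ and $\sum\lambda_j^4\le\delta^{4/3}$, because $8\sum\lambda_j^3\le\delta$. Thus \eqref{logchar} gives
\[
\log\phi(u)-\log\hat p(u)=-\frac\Delta2u^2+\frac{\kappa_3}6(iu)^3+O(\delta^{4/3}u^4).
\]
If $H>\frac34$, then $\sup_j|\lambda_j-r_j|\le C\omega$ by Lemma \ref{l.op} and Weyl's inequality. Therefore
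\[
\Big|\log\phi(u)-\log\hat p(u)+\frac\Delta2u^2\Big|\le\sum_j|g(2u\lambda_j)-g(2ur_j)|
\le C\omega|u|^3\sum_j(\lambda_j^2+r_j^2)\le C\delta^2|u|^3 .
\]
For $z,z'$ with nonpositive real parts, $|e^z-e^{z'}(1+z-z')|\le\frac12|z-z'|^2$. In both cases we obtain, for all $u\in\R$,
\begin{equation}\label{phi}
\phi(u)=\hat p(u)\Big(1-\frac\Delta2u^2+\mathbf 1_{\{H\le3/4\}}\frac{\kappa_3}6(iu)^3\Big)+O\big(\delta^{4/3}(1+|u|)^8\big).
\end{equation}

\noindent\textbf{Step 2:} We pass from $F$ to $W$. By Taylor's formula,
\[
\E e^{iuW}=\phi(u)+iub\,\E[e^{iuF}G]+O\big(\delta^2(1+|u|)^2\big).
\]
If $H>\frac34$, then $b\le\omega\le\delta^2$, and the middle term is part of the error. Suppose that $H\le\frac34$. Up to a constant, $G$ is a sum of at most two products $N'N''$ of Gaussian variables bounded in $L^2$. With $D$ the Malliavin derivative, Gaussian integration by parts gives
\[
\E\big[e^{iuF}(N'N''-\E[N'N''])\big]=iu\,\E\big[e^{iuF}\big(N''\langle DF,DN'\rangle+\E[N']\langle DF,DN''\rangle\big)\big].
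\]
The variable $\langle DF,DN'\rangle=2\sum\lambda_jN_j\E[N_jN']$ has $L^2$ norm at most $2\lambda_1\|N'\|_{L^2}$, and similarly for $N''$. Hence $\E[e^{iuF}G]=\phi(u)\E G+O(\delta^{1/3}|u|)$. Together with \eqref{phi}, this proves for every $H$ that
\begin{equation}\label{weak}
\big|\E e^{iuW}-\hat p_*(u)\big|\le C\delta^{4/3}(1+|u|)^8 .
\end{equation}

\noindent\textbf{Step 3:} We turn \eqref{weak} into a bound in total variation. Condition on $(Y_0,Y_T)$. Then $U^*$ is fixed, with $(1-U^*)^{-1}\ge\frac12$. The function $x\mapsto X_{t(x)}/\sqrt\mu$ is conditionally Gaussian, and its covariance differs from $K$ by an operator of rank at most two. By \eqref{decay} and Weyl's inequality,
\[
|\E e^{iuW}|\le\prod_{j\ge3}(1+u^2\lambda_j^2)^{-1/4}.
\]
For each fixed integer $L$, the product is eventually at most $C_L(1+|u|)^{-L}$. For $H>\frac34$ this holds because $\lambda_j\to r_j>0$. For $H\le\frac34$ we have $\lambda_1\to0$ and $\sum_{j\ge3}\lambda_j^2\to V/2$. We may then split the indices $j\ge3$ into $2L$ groups, each with $\sum\lambda_j^2\ge V/(8L)$, which bounds the product by $(1+Vu^2/(8L))^{-L/2}$.

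It follows that $W$ has a density $p_W$. For $M\ge1$, Fourier inversion and \eqref{weak} give
\[
\|p_W-p_*\|_\infty\le C(\delta^{4/3}M^9+M^{1-L}).
\]
The moment bounds give $\|p_W-p_*\|_1\le2M\|p_W-p_*\|_\infty+CM^{-L}$. Choosing $M=\delta^{-1/200}$ and $L=400$, we get $\|p_W-p_*\|_1=O(\delta^{5/4})$.

\medskip\noindent\textbf{Step 4:} We pass from $W$ to $Z$. By \eqref{repr}, up to an error $O(\delta^2)$ we may assume that $W=\Phi(Z)$, where
\begin{equation}\label{Phi}
\Phi(x)=\frac{(1-\alpha sx)^{-1/\alpha}-1}s,\qquad x<\frac1{\alpha s}.
\end{equation}
This function is increasing, so $Z$ has density $p_W(\Phi)\Phi'$. On $I=\{|x|\le s^{-1/2}\}$ we have
\[
\Phi(x)=x+\beta sx^2+O(s^2|x|^3),\qquad\Phi'(x)=1+2\beta sx+O(s^2x^2),
\]
and $\frac12\le\Phi(x)/x\le2$ for small $s$. Since $p_*$ is bounded in the Schwartz space,
\[
p_*(\Phi(x))\Phi'(x)=p_*(x)+\beta s(x^2p_*)'(x)+O\big(s^2(1+|x|)^{-2}\big),\qquad x\in I.
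\]
A change of variables gives $\int_I|p_W(\Phi)-p_*(\Phi)|\Phi'\,dx\le\|p_W-p_*\|_1$. Outside $I$, both $\Law(Z)$ and $p_*+\beta s(x^2p_*)'$ have total mass $O(s^2)$. Finally, $s\|(x^2p_*)'-(x^2p)'\|_1=O(\delta^2)$, and \eqref{master} follows.
\end{proof}

\section{Estimation of the drift}\label{s.drift}

Let $Z_T=(1-\theta^*)/(\alpha s_T)$. The limit theorems of \cite{hnz} state that $Z_T$ converges in law to $p$.\footnote{For the ETE at $H=\frac34$, the factor printed as $\sqrt T/\log T$ in the arXiv version of \cite{hnz} should read $\sqrt{T/\log T}$.} Define $q$ by Table 1, in which
\[
q_0=(\beta v-m)\,p'+\Big(\beta v^2-\frac\kappa6\Big)p'''.
\]

\begin{center}
Table 1: The rate and the correction term\\[4pt]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
\hline
$H$&$\eps_T$&$q$\\\hline
$(0,5/8)$&$T^{-1/2}$&$q_0$\\
$5/8$&$T^{-1/2}$&$q_0+\frac w2p''$\\
$(5/8,3/4)$&$T^{4H-3}$&$\frac w2p''$\\
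$3/4$&$1/\log T$&$\frac{2k_0}\pi p''$\\
$(3/4,5/6)$&$T^{3-4H}$&$\frac v2p''$\\
$5/6$&$T^{-1/3}$&$\frac v2p''+\beta(x^2p)'$\\
$(5/6,1)$&$T^{2H-2}$&$\beta(x^2p)'$\\\hline
\end{tabular}
\end{center}

\begin{theorem}\label{t.cont}
Let $H\in(0,1)$ and $x_0\in\R$. For the LSE and for the ETE based on a continuous record,
\[
\Law(Z_T)=p+\eps_Tq+o(\eps_T),
\]
and $q\ne0$. Consequently, in the total variation and Kolmogorov distances,
\[
\lim_{T\to\infty}\frac{\dtv(Z_T,p)}{\eps_T}=\frac12\|q\|_1>0,\qquad
\lim_{T\to\infty}\frac{d_{\rm Kol}(Z_T,p)}{\eps_T}=\sup_x\Big|\int_{-\infty}^xq(y)dy\Big|>0 .
\]
\end{theorem}

\begin{proof}
\textbf{Step 1:} For later use we allow any sequence of schemes with $\eta\to0$, and prove that
\begin{equation}\label{joint}
\Law(Z_T)=p+\eps_Tq+\frac\eta2p''+o(\tau),\qquad\tau=\eps_T+\eta .
\end{equation}
We apply Proposition \ref{p.main} with $s=s_T$. Note that $s_T=O(\eps_T)$. From $h\le C(1+d(h))$ we get $h/T\le C(T^{-1}+\eta s_T^2)$. Lemmas \ref{l.var} and \ref{l.mesh} then show that, for all schemes,
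\begin{equation}\label{Delta}
\Delta=\eta+O(T^{-1}+\eta s_T^2)+\begin{cases}wT^{4H-3},&H<3/4,\\ 4k_0/(\pi\log T),&H=3/4,\\ vT^{3-4H},&H>3/4.\end{cases}
\end{equation}
Thus $\Delta=O(\tau)$, and the error term in \eqref{Delta} is $o(\tau)$.

Suppose that $H\le\frac58$. Then $\eta\to0$ forces $h\to0$. Hence $\E G\to m$ by \eqref{m}, and $\kappa_3=8s_T^{-3}\tr K^3\sim\kappa T^{-1/2}$ by Lemma \ref{l.third}(ii). So $\delta=O(\tau)$. Since $(x^2p)'=vp'+v^2p'''$, formula \eqref{master} becomes \eqref{joint}.

Suppose that $\frac58<H\le\frac34$. Then $s_T$ and $1/(Ts_T)$ are $o(\eps_T)$, and $h=o(\log T)$. By Lemma \ref{l.third}(i),
\[
\kappa_3=O\big((T^{-1/2}+T^{6H-9/2})\log^2T\big)\ \text{ if }H<\tfrac34,\qquad\kappa_3=O\big((\log T)^{-3/2}\big)\ \text{ if }H=\tfrac34 .
\]
So $\kappa_3=o(\eps_T)$, and only the term $\frac\Delta2p''$ contributes to \eqref{joint}.

Suppose that $H>\frac34$. Then
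\[
\omega=s_T(1+h)T^{3-4H}\le Cs_T(T^{3-4H}+\eta)\le C\tau^2 .
\]
Again $\delta=O(\tau)$, and \eqref{master} reads
\[
\Law(Z_T)=p+\frac{vT^{3-4H}+\eta}2p''+\beta T^{2H-2}(x^2p)'+o(\tau).
\]
Comparing the two powers of $T$ gives \eqref{joint}.

\medskip\noindent\textbf{Step 2:} We show that $q\ne0$. For $\frac58<H\le\frac34$ this follows from $w\neq0$ and $k_0\ne0$. For $H>\frac34$ it follows from $v\ne0$ and Lemma \ref{l.indep}. For $H\le\frac58$, the odd part of $q$ is $q_0$, and $p',p'''$ are linearly independent. For the LSE the coefficient of $p'$ is $v>0$. For the ETE the coefficient of $p'''$ is positive by Lemma \ref{l.trig}.
\end{proof}

\begin{remark}\rm
The constant $\frac12\|q\|_1$ equals $|w|/(v\sqrt{2\pi e})$ for $\frac58<H<\frac34$, and $k_0/\sqrt{2\pi e}\approx0.492$ for $H=\frac34$. The table also shows a duality. Below $\frac34$, the Gaussian limit is corrected by the continuation of the Rosenblatt variance $w$. Above $\frac34$, the Rosenblatt limit is corrected by the continuation of the Gaussian variance $v$. Both continuations are negative there. The remainders are not claimed to be uniform in $H$.
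\end{remark}

We now turn to discrete observations. The mesh is arbitrary and may even tend to infinity.

\begin{theorem}\label{t.disc}
Let $H\in(0,1)$, $x_0\in\R$ and $\theta^*=\tilde\theta_{T,h}$, where $T=nh\to\infty$.
\begin{enumerate}
\item[(1)] $Z_T$ converges in law to $p$ if and only if $\eta\to0$, that is, if and only if
\[
h\to0\quad(H<\tfrac34),\qquad h=o(\log T)\quad(H=\tfrac34),\qquad h=o(T^{4H-3})\quad(H>\tfrac34).
\]
\item[(2)] Under this condition, $\Law(Z_T)=p+\eps_Tq+\frac\eta2p''+o(\eps_T+\eta)$.
\item[(3)] If in addition $H\notin(\frac58,\frac34)\cup(\frac34,\frac56)$, then $\dtv(Z_T,p)\asymp d_{\rm Kol}(Z_T,p)\asymp\eps_T+\eta$.
\end{enumerate}
\end{theorem}

\begin{proof}
The two forms of the condition in (1) are equivalent by \eqref{eta} and \eqref{dasym}. Part (2) is \eqref{joint}, and it implies sufficiency in (1).

Conversely, assume that $Z_T$ converges in law to $p$. The map $\Phi$ in \eqref{Phi} tends to the identity locally uniformly. Hence $W=\Phi(Z_T)$ converges in law to $p$, and so does $F=W-G/(Ts_T)$. Since $\E F^4\le C(\E F^2)^2$, the Paley--Zygmund inequality gives $P(F^2\ge\frac12\E F^2)\ge c>0$. Tightness therefore forces $\E F^2$, and then $\E F^4$, to be bounded. Thus $\Var F\to V$, and \eqref{Delta} yields $\eta\to0$.

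For (3), note that $q$ is a positive multiple of $p''$ when $H=\frac34$. In the other cases $q$ and $p''$ are linearly independent, by Step 2 of the previous proof and Lemma \ref{l.indep}. So $\eps_Tq+\frac\eta2p''$ has order $\eps_T+\eta$ in any norm on their span.
\end{proof}

\begin{remark}\rm
For $H\le\frac58$ the exact order is $T^{-1/2}+h^{1+2H}$. The discrete estimator has the same expansion as the continuous one precisely when $nh^{3+4H}\to0$. For $H\ge\frac34$ any bounded mesh gives the limit theorem, and $h\to0$ suffices to keep the same expansion.

The exclusion in (3) is necessary. On those two intervals $q$ is a negative multiple of $p''$, so the two errors can cancel. For example, if $\frac34<H<\frac56$ and $h$ is fixed, then
\[
T^{4H-3}\dtv(Z_T,p)\to\tfrac14|v+d(h)|\,\|p''\|_1 ,
\]
and the limit vanishes for some $h>0$. We do not determine the next term in such cases.
\end{remark}

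The last theorem asks whether the rates are caused by the choice of normalization. For either estimator and $h=0$, let
\[
\mathcal D_T=\inf_{a>0,\ b\in\R}\dtv(aZ_T+b,\,p).
\]

\begin{theorem}\label{t.best}
As $T\to\infty$,
\[
\mathcal D_T\asymp\begin{cases}
T^{-1/2}\log T,&H=2/3,\\
T^{6H-9/2},&2/3<H<3/4,\\
(\log T)^{-3/2},&H=3/4,\\
\eps_T,&3/4<H<1.
\end{cases}
\]
For $H<\frac23$, $\sqrt T\,\mathcal D_T$ converges to a positive multiple of $|\beta v^2-\kappa/6|$, which vanishes for at most finitely many $H$.
\end{theorem}

\begin{proof}
Let $\mathcal T$ be the span of $p'$ and $(xp)'$, and let $p_{a,b}(x)=ap(ax+b)$. For $Z$ as in Proposition \ref{p.main}, $2\mathcal D_T=\inf_{a,b}\|\Law(Z)-p_{a,b}\|_1$. Near $(1,0)$ we have, in $L^1$,
\[
p_{a,b}=p+(a-1)(xp)'+bp'+O\big((a-1)^2+b^2\big).
\]
Suppose that $\Law(Z)=p+e_T+o(\delta)$, with $\|e_T\|_1=O(\delta)$ and $\delta\to0$. Only pairs with $\|p_{a,b}-p\|_1=O(\delta)$ matter in the infimum. Such pairs tend to $(1,0)$ by convergence of types. They then satisfy $|a-1|+|b|=O(\delta)$, because $p'$ and $(xp)'$ are linearly independent. Consequently
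\begin{equation}\label{distT}
2\mathcal D_T=\dist_{L^1}(e_T,\mathcal T)+o(\delta).
\end{equation}
For $H>\frac34$ we take $e_T=\eps_Tq$ and $\delta=\eps_T$. The claim follows, since $q\notin\mathcal T$ by Lemma \ref{l.indep}.

For $H\le\frac34$ we take $s^2=V^{-1}\Var A_0$ in Proposition \ref{p.main}. Then $s\sim s_T$, $\Delta=0$ and $\delta=s+\kappa_3\to0$. Now $\mathcal T$ is spanned by $p'$ and $p''$, and \eqref{master} and \eqref{distT} give
\[
2\mathcal D_T=\Big|\beta sV^2-\frac{\kappa_3}6\Big|\dist_{L^1}(p''',\mathcal T)+o(s+\kappa_3),
\]
where the distance is positive. If $\frac23\le H\le\frac34$, Lemma \ref{l.third}(iii) shows that $\kappa_3$ has the stated order and that $s=o(\kappa_3)$. If $H<\frac23$, we use Lemma \ref{l.third}(ii).

Finally, $\kappa/(6\beta v^2)$ is real analytic in $H\in(0,\frac23)$ and tends to infinity as $H\to\frac23$. As $H\to0$, it tends to infinity for the LSE and to $8/(3\pi^2)$ for the ETE. It therefore takes the value $1$ at most finitely often.
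\end{proof}

\section{Appendix}

We shall use the reflection formula for the gamma function and the identity
\begin{equation}\label{beta}
\int_\R\frac{|\xi|^{2a-1}}{(1+\xi^2)^j}d\xi=\frac{\Gamma(a)\Gamma(j-a)}{\Gamma(j)},\qquad0<a<j .
\end{equation}
For example, $\int_0^\infty e^{-t}\rho(t)dt=\frac1{2\pi}\int_\R f(\xi)(1+\xi^2)^{-1}d\xi=H$. Let $\nu$ be Lebesgue measure if $h=0$, and $h$ times the counting measure on $h\mathbb Z$ if $h>0$. Set
\[
J(T,h)=T\Var A_0=2\int_\R\Big(1-\frac{|t|}T\Big)_+\rho(t)^2\,\nu(dt).
\]

\begin{lemma}\label{l.var}
If $H\ne\frac34$, then $J(T,0)=v+wT^{4H-3}+O(T^{-1})$. If $H=\frac34$, then $J(T,0)=\frac4\pi(\log T+k_0)+O(T^{-1})$.
\end{lemma}

\begin{proof}
Put $\epsilon=4H-3$ and $\psi(t)=\rho(t)^2-c_H^2t^{4H-4}\mathbf 1_{\{t>1\}}$, and let $\Psi(H)=4\int_0^\infty\psi(t)dt$. By \eqref{tail}, $\psi(t)=O((1+t)^{4H-6})$, locally uniformly in $H$. Hence $\Psi$ is continuous, $t\psi(t)$ is integrable, and
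\begin{equation}\label{J0}
J(T,0)=\Psi(H)+4c_H^2\int_1^T\Big(1-\frac tT\Big)t^{\epsilon-1}dt+O(T^{-1}).
\end{equation}
For $\epsilon\ne0$ this equals $\Psi(H)-4c_H^2/\epsilon+wT^\epsilon+O(T^{-1})$. We must show that $\Psi(H)-4c_H^2/\epsilon=v$. Put $a=\frac32-2H$.

If $\epsilon<0$, Plancherel's theorem and \eqref{beta} give
\[
\Psi(H)-\frac{4c_H^2}\epsilon=2\int_\R\rho^2=\frac1\pi\int_\R f^2=\frac{4\sin^2\pi H}\pi\Gamma(a)\Gamma(2-a)=v .
\]
If $\epsilon>0$, let $\rho_0(t)=c_H|t|^{2H-2}$. Its Fourier transform is $f_0(\xi)=2\sin(\pi H)|\xi|^{1-2H}$. We have $\rho-\rho_0\in L^1\cap L^2$ and $f+f_0\in L^1+L^2$, so Parseval's formula applies:
\[
\Psi(H)-\frac{4c_H^2}\epsilon=2\int_\R(\rho^2-\rho_0^2)=\frac1\pi\int_\R(f^2-f_0^2)
=\frac{4\sin^2\pi H}\pi\int_0^\infty y^{a-1}\big((1+y)^{-2}-1\big)dy .
\]
Here $-\frac12<a<0$. Integrating by parts, the last integral is $\frac2a\int_0^\infty y^a(1+y)^{-3}dy=\Gamma(a)\Gamma(2-a)$, and we again obtain $v$.

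It remains to treat $H=\frac34$. As $\epsilon\to0$, using $\Gamma'(\frac12)/\Gamma(\frac12)=-\gamma-\log4$,
\[
v=-\frac4{\pi\epsilon}+2-\frac2\pi+O(\epsilon),\qquad c_H^2=\frac{1+(\gamma+\log4)\epsilon}\pi+O(\epsilon^2).
\]
By continuity, $\Psi(\frac34)=2-\frac2\pi+\frac4\pi(\gamma+\log4)$. The integral in \eqref{J0} is $\log T-1+1/T$, which completes the proof.
\end{proof}

\begin{lemma}\label{l.mesh}
The function $d$ is continuous and positive on $(0,\infty)$ and satisfies \eqref{dasym}. For all schemes,
\[
J(T,h)=J(T,0)+d(h)+O(hs_T^2).
\]
\end{lemma}

\begin{proof}
Let $h>0$, $\varphi=\rho^2$ and $B(x)=x-\lfloor x\rfloor-\frac12$. By the estimates in Section \ref{s.pre}, $\varphi'$ is integrable and $\varphi(t)+t|\varphi'(t)|\le C(1+t)^{4H-4}$ for $t>0$. The Euler--Maclaurin formula gives
\[
J(T,h)-J(T,0)=4h\int_0^\infty B(t/h)\,\big[\varphi(t)-\min(1,t/T)\varphi(t)\big]'\,dt .
\]
The second term in the bracket contributes at most
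\[
Ch\Big(\frac1T\int_0^T(1+t)^{4H-4}dt+T^{4H-4}\Big)\le Chs_T^2 .
\]
The first term contributes $d_1(h)=4h\int_0^\infty B(t/h)\varphi'(t)dt$. This is continuous in $h$. As $h\to\infty$, dominated convergence gives $d_1(h)/h\to-2\int_0^\infty\varphi'=2$.

To identify $d_1$, write
\begin{equation}\label{conv}
(f*f)(\xi)=2\int_{-\infty}^{\xi/2}f(y)f(\xi-y)dy,\qquad\xi>0 .
\end{equation}
This function is positive and continuous. The odd integrable function $\varphi'$ has Fourier transform $i\xi(f*f)(\xi)/(2\pi)$, so
\[
\int_0^\infty\sin(\xi t)\varphi'(t)dt=-\frac{\xi\,(f*f)(\xi)}{4\pi},\qquad \xi>0.
\]
Inserting the boundedly convergent series $B(x)=-\sum_{l\ge1}\sin(2\pi lx)/(\pi l)$, we find that $d_1=d$.

In \eqref{conv}, the ratio $f(\xi-y)/f(\xi)$ is bounded for $\xi\ge2$ and tends to $1$ as $\xi\to\infty$. Since $\int f=2\pi$, it follows that $(f*f)(\xi)\sim8\pi\sin(\pi H)\xi^{-1-2H}$. Summing over $l$ gives the behavior of $d$ at zero.
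\end{proof}

\begin{lemma}\label{l.third}
Let $H\le\frac34$.
\begin{enumerate}
\item[(i)] For all schemes, $T^2\tr K^3\le C\big(h+\int_0^T(1+t)^{3H-3}dt\big)^2$.
\item[(ii)] If $H<\frac23$ and $h\to0$, then $8T^2\tr K^3\to\kappa$.
\item[(iii)] If $H\ge\frac23$ and $h=0$, then $T^2\tr K^3\asymp\int_1^Tt^{6H-5}dt$.
\end{enumerate}
\end{lemma}

\begin{proof}
By stationarity,
\[
T^2\tr K^3=\iint\Big(1-\frac{\max(|u|,|t|,|t-u|)}T\Big)_+\rho(u)\rho(t)\rho(t-u)\,\nu(du)\nu(dt).
\]
Young's inequality bounds this by $\big(\int_{[-T,T]}|\rho|^{3/2}d\nu\big)^2$, which gives (i).

For (ii), regard the sums as integrals of step functions. For $h\le1$ these are dominated by $C[(1+|u|)(1+|t|)(1+|t-u|)]^{2H-2}$, which is integrable by Young's inequality. The limit of $T^2\tr K^3$ is therefore $\int\rho\,(\rho*\rho)$. Since $\rho$ and $f^2$ belong to $L^{3/2}$, this equals $\frac1{2\pi}\int f^3$, which is $\kappa/8$ by \eqref{beta}.

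For (iii), ordering the three time points gives
\[
T^2\tr K^3=6\int_0^T\Big(1-\frac tT\Big)\rho(t)\int_0^t\rho(u)\rho(t-u)\,du\,dt .
\]
Here $\rho(t)\asymp(1+t)^{2H-2}$, so the inner integral has order $t^{4H-3}$ for $t\ge1$.
\end{proof}

\begin{lemma}\label{l.op}
If $H>\frac34$, then $\|s_T^{-1}K-R\|_{\rm op}\le C(1+h)T^{1-2H}$ for all schemes.
\end{lemma}

\begin{proof}
The numbers $|t(x)-t(y)|$ and $T|x-y|$ differ by at most $h$. By Schur's test,
\[
\|s_T^{-1}K-R\|_{\rm op}\le2T^{1-2H}\int_0^\infty\sup_{|z'-z|\le h}\big|\rho(z')-c_Hz^{2H-2}\big|\,dz .
\]
The range $z\le2(1+h)$ contributes at most $C(1+h)$ to the integral, since $|\rho|\le1$ and $0<2H-1<1$. For $z>2(1+h)$, \eqref{tail} bounds the integrand by $C(z^{2H-4}+hz^{2H-3})$. As $H<1$, this range also contributes at most $C(1+h)$.
\end{proof}

\begin{lemma}\label{l.trig}
If $0<H\le\frac58$ and $\beta=(2H+1)/(4H)$, then $\kappa<6\beta v^2$.
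\end{lemma}

\begin{proof}
The function $\chi(x)=\pi x/\sin\pi x$ is even, at least $1$, and increasing on $[0,1)$. We have
\[
\Lambda:=\frac\kappa{6\beta v^2}=\frac{8H^2(1-3H)\cos^22\pi H}{(2H+1)(4H-1)^2\sin\pi H\sin3\pi H}
=\frac{2\pi H^2\,\chi(1-3H)}{(2H+1)\sin(\pi H)\,\chi(\frac12-2H)^2}.
\]
If $H\le\frac13$, the inequality $\sin\pi y\ge\pi y(1-y)$ with $y=3H$ gives $H\chi(1-3H)\le\frac13$. Hence $\Lambda\le\frac23\chi(H)\le\frac23\chi(\frac13)<1$.

If $\frac13\le H\le\frac12$, then $0\le3H-1\le2H-\frac12$ and $\sin\pi H\ge2H$. Hence $\Lambda\le\pi H/(2H+1)\le\pi/4$.

If $\frac12\le H\le\frac58$, put $y=\pi(H-\frac12)\in[0,\frac\pi8]$. Then
\[
\Lambda=\frac{8H^2(3H-1)}{(2H+1)(4H-1)^2}\cdot\frac{1+\cos4y}{\cos2y+\cos4y}.
\]
The first factor is at most $\frac23$. Indeed, this is equivalent to $4H^3+6H\le1+12H^2$, and here $4H^3<1$ and $6H\le12H^2$. The second factor is at most $1/\cos2y\le\sqrt2$. Thus $\Lambda\le2\sqrt2/3<1$.
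\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{bn} J.-C. Breton and I. Nourdin. Error bounds on the non-normal approximation of Hermite power variations of fractional Brownian motion. \emph{Electron. Commun. Probab.} 13 (2008), 482--493.

\bibitem{ccl} H. Chen, Y. Chen and Y. Liu. Optimal Gaussian approximation for complex Wiener--It\^o integrals. arXiv:2610.04532.

\bibitem{cg} Y. Chen and X. Gu. An improved Berry--Ess\'een bound of least squares estimation for fractional Ornstein--Uhlenbeck processes. arXiv:2210.00420.

\bibitem{ckl} Y. Chen, N. Kuang and Y. Li. Berry--Ess\'een bound for the parameter estimation of fractional Ornstein--Uhlenbeck processes. \emph{Stoch. Dyn.} 20 (2020). arXiv:1806.01487.

\bibitem{ckm} P. Cheridito, H. Kawaguchi and M. Maejima. Fractional Ornstein--Uhlenbeck processes. \emph{Electron. J. Probab.} 8 (2003), no. 3.

\bibitem{dekn} S. Douissi, K. Es-Sebaiy, G. Kerchev and I. Nourdin. Berry--Esseen bounds of second moment estimators for Gaussian processes observed at high frequency. \emph{Electron. J. Stat.} 16 (2022), 636--670.

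\bibitem{ec} K. Es-Sebaiy and Y. Chen. New Berry--Esseen bounds for parameter estimation of Gaussian processes observed at high frequency. arXiv:2603.05163.

\bibitem{gs} J. Garnier and K. S\o lna. Correction to Black--Scholes formula due to fractional stochastic volatility. \emph{SIAM J. Financial Math.} 8 (2017), 560--588.

\bibitem{hn} Y. Hu and D. Nualart. Parameter estimation for fractional Ornstein--Uhlenbeck processes. \emph{Statist. Probab. Lett.} 80 (2010), 1030--1038.

\bibitem{hnz} Y. Hu, D. Nualart and H. Zhou. Parameter estimation for fractional Ornstein--Uhlenbeck processes of general Hurst parameter. \emph{Stat. Inference Stoch. Process.} 22 (2019), 111--142. arXiv:1703.09372.

\bibitem{kp} Y. T. Kim and H. S. Park. Optimal Berry--Esseen bound for an estimator of parameter in the Ornstein--Uhlenbeck process. \emph{J. Korean Statist. Soc.} 46 (2017), 413--425.

\bibitem{np} I. Nourdin and G. Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.

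\bibitem{np15} I. Nourdin and G. Peccati. The optimal fourth moment theorem. \emph{Proc. Amer. Math. Soc.} 143 (2015), 3123--3133.

\bibitem{tang} Z. Tang, Y. Li, H. Yang, H. Yi and Y. Chen. Berry--Esseen bound for the moment estimation of the fractional Ornstein--Uhlenbeck model under fixed step size discrete observations. arXiv:2504.02482.

\bibitem{ty} C. A. Tudor and N. Yoshida. Asymptotic expansion of the drift estimator for the fractional Ornstein--Uhlenbeck process. arXiv:2403.00967.

\bibitem{vt} M. S. Veillette and M. S. Taqqu. Properties and numerical evaluation of the Rosenblatt distribution. \emph{Bernoulli} 19 (2013), 982--1005.

\bibitem{zi} R. Zintout. Total variation distance between two double Wiener--It\^o integrals. arXiv:1302.1171.
\end{thebibliography}

\end{document}
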